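\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage{enumerate}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\pp}{\widetilde p}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Large powers with fully positive coefficients]
{A short proof of the characterization of polynomials
whose large powers have fully positive coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{polynomials, positive coefficients, smooth lattice polytopes}
\subjclass[2010]{26C05, 14M25, 41A60}

\begin{abstract}
Among real Laurent polynomials with full-dimensional smooth Newton polytope,
Tan and To characterized those whose large powers have fully positive
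coefficients. Their proof rests on the Hermitian Positivstellensatz of
Catlin-D'Angelo. We give a short self-contained proof of the same theorem.
The sign of each coefficient is read off from a single integral, which is
estimated using Taylor's formula and the mean value property of holomorphic
functions.
\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec: intro}

A real polynomial may have some negative coefficients although its large powers
have none. The question of when this happens arises in real algebraic geometry,
in the theory of Markov chains and in the study of zeros of polynomials
(see e.g. \cite{BES14, DeA94, DeA03, MS20, ST17, TT18}).

\medskip
De Angelis \cite{DeA03} determined the univariate polynomials whose large powers
have all positive coefficients. Tan and To extended his criterion, first to
polynomials whose Newton polytope is a standard simplex \cite{TT18}, and then to
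all smooth Newton polytopes \cite{TT19}. The purpose of this paper is to give a
simpler proof of the latter result.

\medskip
Let $n\geq 1$, and let
$p=\sum_{m\in\Z^n}c_mx^m\in\R[x_1^{\pm1},\dots,x_n^{\pm1}]$. Its \emph{Newton
polytope} $\Phi$ is the convex hull of $\{m\mid c_m\neq0\}$, and $p$ \emph{has
fully positive coefficients} if $c_m>0$ for every $m\in\Phi\cap\Z^n$. Suppose
that $\Phi$ is $n$-dimensional and \emph{smooth}, i.e., the primitive edge
vectors at each vertex form a basis of $\Z^n$. Let $\Sigma$ be the normal fan of
$\Phi$, which will serve only to index faces: the rays $\rho\in\Sigma(1)$
correspond to the facets, the maximal cones $\sigma\in\Sigma(n)$ correspond to
the vertices, and $\sigma(1)\subset\Sigma(1)$ corresponds to the set of facets
through the vertex of $\sigma$. With $u_\rho\in\Z^n$ denoting the primitive
inward facet normals, write
\[
\Phi=\{m\in\R^n\mid\langle m,u_\rho\rangle+a_\rho\geq0
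\text{ for all }\rho\in\Sigma(1)\}.
\]
The \emph{$\Phi$-homogenization} of $p$ is the polynomial on $\C^{\Sigma(1)}$
given by
\begin{equation}\label{eq: homog}
\pp(z):=\sum_{m\in\Phi\cap\Z^n}c_m\prod_{\rho\in\Sigma(1)}
z_\rho^{\langle m,u_\rho\rangle+a_\rho}.
\end{equation}
We also need the sets
\begin{align*}
G&:=\Big\{t\in(\C^*)^{\Sigma(1)}\,\Big|\,
\prod_{\rho\in\Sigma(1)}t_\rho^{\langle m,u_\rho\rangle}=1
\text{ for all }m\in\Z^n\Big\},\\
Z(\Sigma)&:=\Big\{z\in\C^{\Sigma(1)}\,\Big|\,
\prod_{\rho\notin\sigma(1)}z_\rho=0\text{ for all }\sigma\in\Sigma(n)\Big\}.
\end{align*}
Let $e^{(\sigma)}\in\C^{\Sigma(1)}$ have $\rho$-th coordinate $0$ for
$\rho\in\sigma(1)$ and $1$ otherwise. Put $\R_+:=[0,\infty)$ and
$\Z_+:=\Z\cap\R_+$, and let $U(1)$ be the unit circle. For tuples $z$ and $w$,
the tuples $zw$, $z^2$, $e^z$, $\overline z$ and $|z|$ are formed
coordinatewise, while $\|z\|$ is the Euclidean norm. For a multi-index $\alpha$,
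$z^\alpha$ is the usual monomial, with $0^0=1$.

\medskip
The result to be proved reads as follows.

\begin{theorem}[Tan-To {\cite[Theorem 1.1]{TT19}}]\label{thm: main}
Suppose that the Newton polytope $\Phi$ of
$p\in\R[x_1^{\pm1},\dots,x_n^{\pm1}]$ is $n$-dimensional and smooth. Then
{\rm (a)} and {\rm (b)} below are equivalent.
\begin{enumerate}[\rm (a)]
\item The $\Phi$-homogenization $\pp$ has the three properties
\begin{description}
\item[(Pos1)] $\pp(e^{(\sigma)})>0$ for every $\sigma\in\Sigma(n)$;
\item[(Pos2)] $\dfrac{\partial\pp}{\partial z_\rho}(z)>0$ whenever
$\rho\in\Sigma(1)$, $z\in\R_+^{\Sigma(1)}\setminus Z(\Sigma)$ and $z_\rho=0$;
\item[(Pos3)] $|\pp(z)|<\pp(|z|)$ whenever $z\in\C^{\Sigma(1)}$ lies neither in
$Z(\Sigma)$ nor in $(G\cap U(1)^{\Sigma(1)})\cdot\R_+^{\Sigma(1)}$.
\end{description}
\item For all sufficiently large integers $k$, the power $p^k$ has fully
positive coefficients.
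\end{enumerate}
\end{theorem}

The substantial implication is (a)$\implies$(b). In \cite{TT19}, one attaches to
$p$ a Hermitian metric on a line bundle over a toric manifold, verifies a
curvature condition and the strong global Cauchy-Schwarz (SGCS) inequality, and
then invokes the Positivstellensatz of Catlin-D'Angelo \cite{CD99}. That theorem
is proved in \cite{CD99, Var08} using Bergman kernel asymptotics, and more
directly in \cite{TT16} by an $L^2$ estimate for an integral operator, based on
fourth order expansions in Bochner coordinates. The algebraic arguments of
Scheiderer-Tan \cite{ST17} avoid it, but they start from a power already known
to have positive coefficients. In one variable there are proofs by the saddle
point method \cite{DeA03, BES14, MS20}, in which the exponents near the
endpoints need separate treatment.

\medskip
Our proof rests on two observations. First, to find the sign of the coefficient
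of $x^m$ in $p^k$, it is enough to apply the kernel of Catlin-D'Angelo to the
corresponding monomial and evaluate at one point. We choose the point where
$x^m/p(x)^k$ is largest. This gives a pointwise bound for the integrand, uniform
in $m$, which replaces the operator estimates. Second, the integral may be taken
over a thin neighborhood of the compact torus through that point. On the torus
itself the inequality we need is just (Pos3), so the SGCS inequality is not
required. All exponents $m$, whether near the boundary of $k\Phi$ or not, are
handled by the same estimate, and no result of the papers above is assumed.

\medskip
Several ingredients are taken from earlier work. The function $\Psi_w$ in
Section \ref{sec: coefficients} is the Cauchy-Schwarz function of \cite{TT16},
where the same factorization of the kernel appears, and $-\log\Psi_w$ is
Calabi's diastasis \cite{Cal53}. Comparison with a Gaussian weight through the
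mean value property is a standard device in the theory of Bergman kernels. The
point that we choose is the saddle point of the univariate proofs; peak values of
monomials on toric manifolds are studied by Song-Zelditch \cite{SZ10}. Finally,
Lemma \ref{lem: hessian} is the curvature condition of \cite{TT19}, and its main
case is due to De Angelis \cite[Theorem 6.11]{DeA94}. We include a proof, for
which no novelty is claimed.

\medskip
The paper is arranged as follows. Section \ref{sec: vertex} rewrites (a) in the
coordinates attached to the vertices of $\Phi$. Section \ref{sec: coefficients}
contains the integral estimate, and Theorem \ref{thm: main} is deduced in
Section \ref{sec: proof}.

\section{Laurent polynomials and associated vertex polynomials}
\label{sec: vertex}

This section sets up the usual affine charts of toric geometry
(cf. \cite{CLS11, TT19}) in elementary terms. We write
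$\partial_j:=\partial/\partial s_j$, and call $f\in\R[s_1,\dots,s_n]$
\emph{admissible} if
\begin{description}
\item[(A1)] $f(0)>0$;
\item[(A2)] $\partial_jf(s)>0$ whenever $1\leq j\leq n$, $s\in\R_+^n$ and $s_j=0$;
\item[(A3)] $|f(s)|<f(|s|)$ for all $s\in\C^n\setminus\R_+^n$.
\end{description}
An admissible $f$ is positive on $\R_+^n$, since (A3) gives $f(s)>|f(-s)|$ for
$0\neq s\in\R_+^n$.

\medskip
Let $p$ be as in Theorem \ref{thm: main}. Fix $\sigma\in\Sigma(n)$, let $v$ be
its vertex, and let $\eta_1,\dots,\eta_n$ be the primitive edge vectors at $v$,
so that $v+\eta_j\in\Phi$. They form a basis of $\Z^n$ and generate the same
cone as $\Phi-v$. Hence $\sigma(1)=\{\rho_1,\dots,\rho_n\}$, where
$u_{\rho_1},\dots,u_{\rho_n}$ is the dual basis and
$a_{\rho_j}=-\langle v,u_{\rho_j}\rangle$. For $s\in\C^n$, let
$\phi_\sigma(s)\in\C^{\Sigma(1)}$ have $\rho_j$-th coordinate $s_j$ for each $j$
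and all other coordinates $1$. The \emph{vertex polynomial} of $p$ at $\sigma$ is
\[
f_\sigma(s):=\pp(\phi_\sigma(s))
=\sum_{m\in\Phi\cap\Z^n}c_m\prod_{j=1}^ns_j^{\langle m-v,u_{\rho_j}\rangle}.
\]
As $m-v=\sum_j\langle m-v,u_{\rho_j}\rangle\eta_j$, we have
\begin{equation}\label{eq: chart}
p(x)=x^vf_\sigma(s_\sigma(x)),\quad\text{where }
s_\sigma(x):=(x^{\eta_1},\dots,x^{\eta_n}).
\end{equation}

\begin{lemma}\label{lem: charts}
$\pp$ satisfies (Pos1), (Pos2) and (Pos3) if and only if $f_\sigma$ is
admissible for every $\sigma\in\Sigma(n)$.
\end{lemma}

\begin{proof}
The complement of $Z(\Sigma)$ is the union of the sets
$V_\sigma:=\{z\mid z_\rho\neq0\text{ for all }\rho\notin\sigma(1)\}$. The
equations defining $G$ need only be imposed for $m=\eta_1,\dots,\eta_n$, where
they read
$t_{\rho_j}=\prod_{\rho\notin\sigma(1)}t_\rho^{-\langle\eta_j,u_\rho\rangle}$.
So the coordinates $t_\rho\in\C^*$, $\rho\notin\sigma(1)$, of an element of $G$
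are arbitrary and determine the others. Therefore each $z\in V_\sigma$ factors
uniquely as $z=t\,\phi_\sigma(s)$ with $t\in G$ and $s\in\C^n$. Since $|t|\in G$,
the factorization of $|z|$ is $|t|\,\phi_\sigma(|s|)$. By \eqref{eq: homog},
\begin{equation}\label{eq: equivariance}
\pp(t\,\phi_\sigma(s))=\chi(t)f_\sigma(s),\quad\text{where }
\chi(t):=\prod_{\rho\in\Sigma(1)}t_\rho^{a_\rho}.
\end{equation}

As $e^{(\sigma)}=\phi_\sigma(0)$, (Pos1) says that every $f_\sigma$ satisfies
(A1).

Condition (Pos2) at the points $\phi_\sigma(s)$ gives (A2). Conversely, let
$z=t\,\phi_\sigma(s)\in V_\sigma$ satisfy $z=|z|$ and $z_\rho=0$. Then $t=|t|$,
$s=|s|$, and $\rho=\rho_j$ for some $j$ with $s_j=0$. Differentiating
\eqref{eq: equivariance} gives
$t_\rho\,(\partial\pp/\partial z_\rho)(z)=\chi(t)\,\partial_jf_\sigma(s)$, so
(A2) for all $\sigma$ implies (Pos2).

Finally, let $z=t\,\phi_\sigma(s)\in V_\sigma$ be arbitrary. By
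\eqref{eq: equivariance}, $|\pp(z)|<\pp(|z|)$ if and only if
$|f_\sigma(s)|<f_\sigma(|s|)$. By uniqueness of the factorization, $z=\tau|z|$
for some $\tau\in G\cap U(1)^{\Sigma(1)}$ if and only if $s=|s|$ (in which case
$\tau=t/|t|$). Thus (Pos3) says that every $f_\sigma$ satisfies (A3).
\end{proof}

\section{Admissible polynomials and coefficients of their large powers}
\label{sec: coefficients}

In this section $f\in\R[s_1,\dots,s_n]$ is a fixed admissible polynomial. All
constants, including those implied by $O(\cdot)$, depend only on $f$. Our aim is
the following statement.

\begin{proposition}\label{prop: coefficient}
There is a constant $k_o$ with the following property. If $k\geq k_o$ is an
integer, $\alpha\in\Z_+^n$, and the supremum of $s^\alpha/f(s)^k$ over $\R_+^n$
is attained at a point of $[0,1]^n$, then the coefficient of $s^\alpha$ in $f^k$
is positive.
\end{proposition}

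We prepare the proof with two lemmas. Let $g:=\log f$ (principal branch), which
is holomorphic on the neighborhood $\{\re f>0\}$ of $\R_+^n$ in $\C^n$. For
$w\in[0,1]^n$ and $\xi,z\in\C^n$, put
\begin{align*}
H_w(\xi)&:=\sum_j\partial_jg(w^2)\,|\xi_j|^2
+\sum_{j,l}\partial_j\partial_lg(w^2)\,w_jw_l\,\xi_j\overline{\xi_l},\\
\Psi_w(z)&:=\frac{f(wz)f(w\overline z)}{f(w^2)f(|z|^2)}
=\frac{|f(wz)|^2}{f(w^2)f(|z|^2)}.
\end{align*}

\begin{lemma}\label{lem: hessian}
For each $w\in[0,1]^n$, the Hermitian form $H_w$ is positive definite.
\end{lemma}

\begin{proof}
The matrix of $H_w$ is real and symmetric, so it suffices to consider
$0\neq\xi\in\R^n$. Let $\lambda_j:=\xi_j/w_j$ if $w_j>0$ and $\lambda_j:=0$
otherwise, and let $h(\zeta):=g(w^2e^{\zeta\lambda})$ for $\zeta\in\C$ near $0$.
The chain rule gives
\[
H_w(\xi)=h''(0)+\sum_{j:\,w_j=0}\partial_jg(w^2)\,\xi_j^2.
\]
By (A2), the last sum is nonnegative. If $\lambda=0$, then it is positive and
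$h$ is constant. So it remains to show that $h''(0)>0$ when $\lambda\neq0$.

In that case, (A3) gives $\re h(\zeta)<h(\re\zeta)$ for all small non-real
$\zeta$. The Taylor coefficients of $h$ are real, so the constant and linear
terms cancel from this inequality. Hence $h$ has a first nonzero term
$\gamma\zeta^d$ of degree $d\geq2$. Putting $\zeta=re^{i\theta}$, dividing by
$r^d$ and letting $r\to0^+$, we get
\[
\gamma\cos(d\theta)\leq\gamma\cos^d\theta\quad\text{for }0<\theta<\pi.
\]
The choice $\theta=\pi/(2d)$ shows that $\gamma>0$. If $d\geq3$, the choice
$\theta=2\pi/d$ gives $1\leq\cos^d(2\pi/d)$, which is false. Thus $d=2$ and
$h''(0)=2\gamma>0$.
\end{proof}

\begin{lemma}\label{lem: gaussian}
There are constants $\varepsilon,\kappa>0$ such that, for all $w\in[0,1]^n$,
\begin{align}
\Psi_w(w+\xi)&=\exp\big(-H_w(\xi)+O(\|\xi\|^3)\big)
&&\text{for }\|\xi\|\leq\varepsilon,\label{eq: taylor}\\
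\Psi_w(z)&\leq\exp\big(-2\kappa\|z-w\|^2\big)
&&\text{for }z\in T_w,\label{eq: decay}
\end{align}
where $T_w:=\big\{z\in\C^n\,\big|\,\|\,|z|-w\|\leq\varepsilon\big\}$.
\end{lemma}

\begin{proof}
The function $g$ has bounded derivatives of order at most $3$ on a complex
neighborhood of $[0,1]^n$. So for a small constant $\delta>0$ and
$\|\xi\|\leq\delta$, we may apply Taylor's formula at $w^2$ to the terms of
\begin{align*}
-\log\Psi_w(w+\xi)={}&g(w^2+w\xi+w\overline\xi+|\xi|^2)+g(w^2)\\
&-g(w^2+w\xi)-g(w^2+w\overline\xi).
\end{align*}
Up to degree two in $(\xi,\overline\xi)$, everything cancels except the terms in
$\xi_j\overline{\xi_l}$, and these add up to $H_w(\xi)$. This proves
\eqref{eq: taylor} for any $\varepsilon\leq\delta$. By Lemma \ref{lem: hessian}
and compactness, $H_w(\xi)\geq3\kappa\|\xi\|^2$ for some constant $\kappa>0$.
After shrinking $\delta$, the inequality in \eqref{eq: decay} therefore holds
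whenever $\|z-w\|\leq\delta$.

We claim that for some constant $\varepsilon\in(0,\delta]$, one has
$\Psi_w(z)\leq e^{-\varepsilon}$ whenever $z\in T_w$ and $\|z-w\|\geq\delta$.
Otherwise, letting $\varepsilon\to0$ and taking a limit point of counterexamples,
we find $w\in[0,1]^n$ and $z\neq w$ with $|z|=w$ and $\Psi_w(z)\geq1$. Then
$wz\notin\R_+^n$ and $|f(wz)|\geq f(w^2)=f(|wz|)$, contrary to (A3). This proves
the claim. Since $\|z-w\|\leq2\sqrt n+\varepsilon$ on $T_w$, we obtain
\eqref{eq: decay} upon decreasing $\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: coefficient}]
Write the maximum point as $w^2$ with $w\in[0,1]^n$. The maximum is positive, so
$w^\alpha>0$. Write $f^k=\sum_\beta b_\beta s^\beta$, and let
\[
E(z):=\frac{z^\alpha f(w\overline z)^k}{w^\alpha f(|z|^2)^k}
\quad\text{for }z\in\C^n.
\]
All integrals below are with respect to Lebesgue measure on $\C^n$. Both $T_w$
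and $f(|z|^2)$ are invariant under rotation of each coordinate. So when
$f(w\overline z)^k=\sum_\beta b_\beta w^\beta\overline z^\beta$ is inserted, the
terms with $\beta\neq\alpha$ integrate to zero, and
\[
\int_{T_w}E=b_\alpha\int_{T_w}\frac{|z^\alpha|^2}{f(|z|^2)^k}.
\]
Thus it suffices to show that the real number $\int_{T_w}E$ is positive. By the
choice of $w$ and \eqref{eq: decay}, we have, for $z\in T_w$,
\begin{equation}\label{eq: bound}
|E(z)|=\left(\frac{|z^\alpha|^2/f(|z|^2)^k}{(w^\alpha)^2/f(w^2)^k}\right)^{1/2}
\Psi_w(z)^{k/2}\leq e^{-\kappa k\|z-w\|^2}.
\end{equation}

Let $k$ be so large that $k^{-2/5}<\varepsilon$, and let $B\subset T_w$ be the
ball with center $w$ and radius $k^{-2/5}$. By \eqref{eq: taylor}, $\Psi_w$ has
no zeros on $B$. The function
\[
F(z):=\frac{E(z)}{\Psi_w(z)^k}=\frac{z^\alpha f(w^2)^k}{w^\alpha f(wz)^k}
\]
is thus holomorphic on $B$, and $F(w)=1$. By the mean value property, the average
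of $F(w+e^{i\theta}\xi)$ over $\theta$ equals $1$ whenever $w+\xi\in B$. As
$H_w(e^{i\theta}\xi)=H_w(\xi)$, it follows that
\begin{equation}\label{eq: main term}
\int_BF(z)e^{-kH_w(z-w)}=\int_Be^{-kH_w(z-w)}\geq\kappa'k^{-n}
\end{equation}
for a constant $\kappa'>0$. The inequality holds because $kH_w(z-w)=O(1)$ on the
concentric ball of radius $k^{-1/2}$.

It remains to compare \eqref{eq: main term} with $\int_{T_w}E$. On $B$ we have
$k\|z-w\|^3\leq k^{-1/5}$, so \eqref{eq: taylor} gives
\[
F(z)e^{-kH_w(z-w)}=E(z)\big(1+O(k^{-1/5})\big).
\]
By \eqref{eq: bound}, we have $\int_B|E|=O(k^{-n})$ and
$\int_{T_w\setminus B}|E|=O(e^{-\kappa k^{1/5}})$. Hence
\[
\int_{T_w}E=\int_Be^{-kH_w(z-w)}+O(k^{-n-1/5}).
\]
By \eqref{eq: main term}, this is positive once $k$ exceeds a constant depending
only on $f$.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}\label{sec: proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
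We use the notation of Section \ref{sec: vertex}. By \eqref{eq: chart}, the
coefficient of $x^m$ in $p^k$ equals that of $s^\alpha$ in $f_\sigma^k$, where
$\alpha$ is determined by
\begin{equation}\label{eq: exponents}
m=kv+\alpha_1\eta_1+\cdots+\alpha_n\eta_n.
\end{equation}
Here $\alpha\in\Z_+^n$ if $m\in k\Phi\cap\Z^n$. In particular, the coefficient of
$x^{kv}$ is $c_v^k\neq0$ for each vertex $v$, so the Newton polytope of $p^k$ is
$k\Phi$.

\medskip\noindent
$\underline{\text{(a)}\implies\text{(b)}}$:
By Lemma \ref{lem: charts}, the finitely many $f_\sigma$ are admissible. Choose
$k_o$ as in Proposition \ref{prop: coefficient} for all of them, and fix
$k\geq k_o$ and $m\in k\Phi\cap\Z^n$. For each $\sigma$, with $\alpha$ given by
\eqref{eq: exponents}, the function $\psi_\sigma(s):=s^\alpha/f_\sigma(s)^k$ is
continuous on $\R_+^n$. The map $s_\sigma$ is a bijection of $(0,\infty)^n$ onto
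itself, and
\[
\psi_\sigma(s_\sigma(x))=x^m/p(x)^k\quad\text{for }x\in(0,\infty)^n.
\]
Hence all the $\psi_\sigma$ have the same supremum $S$ over $\R_+^n$, namely that
of $x^m/p(x)^k$ over $(0,\infty)^n$.

Given $x\in(0,\infty)^n$, take a vertex $v$ at which the linear function
$\mu\mapsto\sum_j\mu_j\log x_j$ is largest on $\Phi$. Then $x^{v+\eta_j}\leq x^v$
for all $j$, so $s_\sigma(x)\in[0,1]^n$ for the corresponding $\sigma$. It
follows that
\[
S=\max_{\sigma\in\Sigma(n)}\ \max_{s\in[0,1]^n}\psi_\sigma(s).
\]
Thus some $\psi_\sigma$ attains its supremum at a point of $[0,1]^n$. By
Proposition \ref{prop: coefficient}, the coefficient of $x^m$ in $p^k$ is
positive.

\medskip\noindent
$\underline{\text{(b)}\implies\text{(a)}}$:
As in \cite{TT19}, choose an odd $k$ for which $p^k$ has fully positive
coefficients. Fix $\sigma$, and let $q:=f_\sigma^k$. The coefficients of $q$ are
nonnegative, and those of $1,s_1,\dots,s_n$ are positive because $kv$ and
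$kv+\eta_j$ lie in $k\Phi$. Hence $q>0$ and $\partial_jq>0$ on $\R_+^n$.
Moreover, the triangle inequality $|q(s)|\leq q(|s|)$ is strict if some
$s_j\notin\R_+$, since the constant term and the term in $s_j$ then have
different arguments. As $k$ is odd, we conclude that $f_\sigma>0$ on $\R_+^n$ and
that $f_\sigma$ satisfies (A1) and (A3). The identity
$\partial_jq=kf_\sigma^{k-1}\partial_jf_\sigma$ then gives (A2). So every
$f_\sigma$ is admissible, and (a) follows from Lemma \ref{lem: charts}.
\end{proof}

\end{document}
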